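\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{A Short Proof of the Convergence of\\ Space-Time Discrete Threshold Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Misiats and Yip that
threshold dynamics on the square lattice, with mesh size $h$ and time step
$\tau$, converges to motion by mean curvature when $h\ll\tau$. The proof rests
on an exact identity for the discrete heat content of a subgraph. It needs no
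Bessel function asymptotics, no rate of convergence for the discrete heat
kernel, and no consistency theorem for the continuum scheme. The same identity
gives the anisotropic velocity law of the critical regime $\tau=\mu h$, for all
rational directions at once.
\end{abstract}

\section{Introduction and Main Results}

This paper concerns the thresholding scheme of Merriman, Bence and Osher
\cite{MBO}, which moves a set by alternately diffusing its characteristic
function and rounding the result. In continuous space, Evans \cite{Evans} and
Barles and Georgelin \cite{BG} proved that the scheme converges to motion by
mean curvature. Ishii, Pires and Souganidis \cite{IPS} treated general kernels.
On a lattice the rounding competes with the motion, and Misiats and Yip
\cite{MY} showed that the outcome depends on the ratio of the two step sizes.
Our purpose is to give a simpler proof of their results. Statements from
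\cite{MY} are numbered as in its arXiv version.

We first describe the algorithm. Let $S^h(t)$ be the solution operator, on
bounded functions, of the semi-discrete heat equation
\[
\frac{d}{dt}w(x)=\frac1{h^2}\sum_{e\in\Z^2,\ |e|=1}\big(w(x+he)-w(x)\big),
\qquad x\in h\Z^2 .
\]
Given a time step $\tau=\tau(h)$ and initial data
$u^h(\cdot,0):h\Z^2\to\{-1,1\}$, set
\begin{equation}\label{scheme}
u^h(\cdot,t+\tau)=\operatorname{sign}\big(S^h(\tau)[u^h(\cdot,t)]\big),
\qquad t=0,\tau,2\tau,\dots,
\end{equation}
where $\operatorname{sign}0$ may be taken to be either $1$ or $-1$. Both $h$ and
$\tau$ tend to zero. As in \cite{MY}, the regime is called \emph{sub-critical}
if $h\ll\tau$, \emph{critical} if $\tau=\mu h$ with $\mu>0$ fixed, and
\emph{super-critical} if $h\gg\tau$.

\subsection{Motion by Mean Curvature and Viscosity Solutions}

The level set equation of motion by mean curvature in the plane is
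\begin{equation}\label{mcf}
u_t=F(Du,D^2u),\qquad F(v,A):=\max\{Ae\cdot e:\ |e|=1,\ e\cdot v=0\}.
\end{equation}
Thus $F(v,A)=\operatorname{tr}A-Av\cdot v/|v|^2$ for $v\neq0$, and
$F(0,A)=\operatorname{tr}A-\lambda_{\min}(A)$. In this notation
\cite[Def.~1]{MY} reads as follows.

\begin{definition}
A locally bounded upper semicontinuous function $u$ on $\R^2\times(0,\infty)$ is
a viscosity subsolution of \eqref{mcf} if, for every $\phi\in C^2$, we have
$\phi_t\le F(D\phi,D^2\phi)$ at each local maximum point of $u-\phi$. A function
$u$ is a viscosity supersolution if $-u$ is a subsolution.
\end{definition}

\subsection{Main Result: Sub-Critical Case}

With $(x',t')$ ranging over the space-time grid, let
\[
\bar u(x,t)=\limsup_{h\to0,\ (x',t')\to(x,t)}u^h(x',t'),\qquad
\underline u(x,t)=\liminf_{h\to0,\ (x',t')\to(x,t)}u^h(x',t').
\]

\begin{thm}[Sub-critical case]\label{T1}
Assume $\tau\to0$ and $h/\tau\to0$. Then, for arbitrary initial data, $\bar u$
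is a viscosity subsolution and $\underline u$ is a viscosity supersolution of
\eqref{mcf}.
\end{thm}

This contains the convergence theorem \cite[Thm.~1]{MY}, in which
$h=C\tau^\gamma$ with $\gamma>1$. Some remarks on the proof and its relation to
earlier work are in order.

\begin{enumerate}
\item Near the front, the diffused characteristic function equals $\frac12$
plus a term of order $\sqrt\tau$, and this term decides the motion. In
\cite{MY} the lattice sum is therefore compared with a Gaussian integral up to
an error $o(\sqrt\tau)$, by means of Meissel's uniform expansion of the modified
Bessel functions. The proof then invokes \cite[Props.~2.2 and 4.1]{BG}, and
distinguishes three cases when the test function has vanishing gradient. Laux
and Lelmi \cite[Rem.~1]{LL} recover the theorem from an abstract criterion,
which they verify with the same expansions. We know of no other proof. The
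elementary analysis of Chambolle, De Gennaro and Morini \cite{CDM} concerns a
different scheme, in which redistancing replaces thresholding.

\item We make two simplifications. First, we cancel the constant $\frac12$
\emph{exactly, on the lattice}, before any approximation; see \eqref{exact}.
What remains is already of order $\sqrt\tau$, so convergence of the
one-dimensional kernel without a rate is enough. Second, we replace the test
function by a quadratic polynomial and translate it so that any singular point
of its zero set lies in the future. The only front on which the scheme has to be
evaluated is then a parabola.

\item Several ingredients are borrowed. That an even kernel gives mass
$\frac12$ to a half-plane underlies the continuum proofs \cite{Evans,BG,IPS},
and it is used on the lattice in \cite{MY} for the critical case. Testing a
front against smooth barriers with non-vanishing gradient is the point of view
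of Barles and Souganidis \cite{BS}. Lemma \ref{L1} is the classical local limit
theorem together with an exponential tilting bound (see e.g.\ \cite{LawLim}); we
include the standard argument. No result of these works is assumed in our proofs.
\end{enumerate}

\subsection{Main Results: Critical and Super-Critical Cases}

Let $\tau=\mu h$. Fix coprime integers $p\ge0$ and $q\ge1$, and put $m=p/q$ and
$L=\sqrt{p^2+q^2}$. Suppose that near the origin a set $\Omega$ coincides with
$\{x_2\le f(x_1)\}$, where $f\in C^2$ and
\[
f(0)=0,\qquad f'(0)=m,\qquad f''(0)=-\kappa(1+m^2)^{3/2},\qquad\kappa>0 .
\]
Thus $\kappa$ is the curvature at the origin. As in \cite[Sec.~4]{MY}, we
diffuse the indicator of the lattice points lying in $\Omega$, and write
$w^{s,j}=S^h(\tau)[\mathbf 1_\Omega](sh,jh)$. We say that $(s,j)\in\Z^2$ belongs
to \emph{row} $n=ps-qj$. This row lies at distance $hd_n$ below the tangent line,
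where $d_n=n/L$. Finally, let
\begin{equation}\label{Lambda}
g(x)=\frac{e^{-x^2/4}}{\sqrt{4\pi}},\qquad
\Lambda(\lambda)=\int_\R\fl{\frac{\lambda x^2}{2}}g(x)\,dx
=\frac1{\sqrt\pi}\sum_{i=1}^\infty\int_{\sqrt{2i/\lambda}}^\infty e^{-x^2/4}\,dx .
\end{equation}

\begin{thm}[Critical case]\label{T2}
For every fixed $(s,j)$ in row $n$,
\[
w^{s,j}=\frac12+\frac1L\sqrt{\frac{h}{4\pi\mu}}
\Big(n-\frac12-\Lambda(L\mu\kappa)\Big)+o(\sqrt h),\qquad h\to0 .
\]
\end{thm}

To compare with \cite{MY}, put $a_i=\sqrt{2d_i/(\mu\kappa)}$ and
$\Phi_n=\sqrt\pi\,\big(n-\frac12-\Lambda(L\mu\kappa)\big)$. Since
$\int_0^\infty e^{-x^2/4}dx=\sqrt\pi$, we have for $n\ge0$
\[
\Phi_n=\bigg(\sum_{i=1}^{n-1}\int_0^{a_i}+\frac12\int_0^{a_n}
-\frac12\int_{a_n}^\infty-\sum_{i=n+1}^\infty\int_{a_i}^\infty\bigg)
e^{-x^2/4}\,dx .
\]
Hence, if $\Phi_n\ne0$ and $h$ is small, $w^{s,j}\le\frac12$ is equivalent to
$\Phi_n\le0$. If $w^{s,j}=\frac12$ along a sequence $h\to0$, then $\Phi_n=0$.
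These are the criteria of \cite[Thm.~2]{MY} for $p=0$ and of \cite[Thm.~4]{MY}
for $p>0$. The equivalence is stated there without excluding the tie $\Phi_n=0$.
Neither the expansion in \cite{MY} nor ours decides that case, and we do not
claim it. For general $C^2$ boundaries it is false (Remark \ref{tie}).

Call an integer $n_0$ a \emph{discrete velocity} if, along a sequence $h\to0$, we
have $w\le\frac12$ at a fixed index in row $n_0$ and $w>\frac12$ at a fixed index
in row $n_0+1$. The corresponding normal velocity is
$V=hd_{n_0}/\tau=n_0/(L\mu)$. The next statement contains
\cite[Thm.~3 and Cor.~1]{MY}.

\begin{cor}[Large and small $\mu$]\label{C1}
A discrete velocity satisfies $|n_0-\Lambda(L\mu\kappa)|\le\frac12$.
Consequently $|V-\kappa|\le 3/(2L\mu)$, so that $V\to\kappa$ as $\mu\to\infty$,
and $n_0=0$ whenever $L\mu\kappa<\frac12$.
\end{cor}

\section{Properties of the discrete heat kernel}

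\subsection{Representation and elementary properties.}

Let $\e=h/\sqrt\tau$. In both theorems $\e\to0$, and we assume $\e\le1$. In one
dimension, $\tau$ times the discrete Laplacian is $\e^{-2}(T+T^{-1}-2)$, where
$T$ is the shift. Its exponential is convolution with the sequence $G_k$ defined
by
\begin{equation}\label{gen}
\sum_{k\in\Z}G_kz^k=\exp\Big(\frac{z+z^{-1}-2}{\e^2}\Big),\qquad z\neq0 .
\end{equation}
Clearly $G_k=G_{-k}\ge0$ and $\sum_kG_k=1$. The two coordinate shifts commute,
so for $E\subset\R^2$ and a lattice point $x$,
\[
S^h(\tau)[\mathbf 1_E](x)=\G(E-x),\qquad\text{where}\quad
\G(E):=\sum_{(hk,hl)\in E}G_kG_l .
\]

\subsection{Convergence and decay.}

Let $g_\e$ be the even step function $g_\e(y)=G_k/\e$, where $k$ is the integer
nearest to $y/\e$ (ties are rounded towards $0$).

\begin{lem}\label{L1}
As $\e\to0$, $g_\e\to g$ uniformly on $\R$. Moreover $G_k\le C\e e^{-\e|k|}$ with
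an absolute constant $C$.
\end{lem}

\begin{proof}
Cauchy's formula for \eqref{gen} on the circle $z=e^{\e(\sigma+i\xi)}$ gives
\[
\frac{G_k}{\e}\,e^{\sigma\e k}=\frac1{2\pi}\int_{-\pi/\e}^{\pi/\e}
\exp\Big(\frac{2\cosh(\e\sigma+i\e\xi)-2}{\e^2}\Big)\,e^{-i\e k\xi}\,d\xi .
\]
For $\sigma=0$ the first factor of the integrand is
$\exp(2(\cos\e\xi-1)/\e^2)$. It tends to $e^{-\xi^2}$ and is at most
$e^{-4\xi^2/\pi^2}$, so, extended by zero, it converges in $L^1(\R)$. Hence
$\sup_k|G_k/\e-g(\e k)|\to0$, and the first claim follows because $g$ is
uniformly continuous. For $\sigma=1$ we have
$\operatorname{Re}\cosh(\e+i\e\xi)=\cosh\e\,\cos\e\xi\le\cos\e\xi+\e^2$, so the
integrand has modulus at most $e^{2-4\xi^2/\pi^2}$. Since $G_k=G_{-k}$, this
gives the second claim.
\end{proof}

Summing the bound over $|k|\ge\rho/(2h)$, we obtain for every fixed $\rho>0$
\begin{equation}\label{tail}
\G(\{|x|\ge\rho\})\le Ce^{-\rho/(2\sqrt\tau)}=o(\sqrt\tau).
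\end{equation}

\subsection{Asymptotic expansion for a subgraph.}

\begin{prop}\label{P1}
Let $\tau\to0$, $\e\to0$ and $m_h\to m\in\R$. Suppose that $f_h:\R\to\R$
satisfies $|f_h(x)-m_hx|\le C(h+\tau+x^2)$, and put
\[
R_k=h\fl{\frac{f_h(hk)}h}+\frac h2-m_hhk .
\]
Then
\begin{equation}\label{expansion}
\sqrt\tau\,\Big(\G(\{x_2\le f_h(x_1)\})-\frac12\Big)
=\sum_{k\in\Z}\e\,g(\e k)\,g(m\e k)\,R_k+o(h+\tau).
\end{equation}
\end{prop}

\begin{proof}
We sum column by column. With $N=\fl{f_h(hk)/h}$, the definition of $g_\e$ gives
\[
\sum_{l\le N}G_l=\int_{-\infty}^{\e(N+\frac12)}g_\e
=\frac12+\int_0^{m_h\e k}g_\e+\int_{m_h\e k}^{m_h\e k+R_k/\sqrt\tau}g_\e .
\]
Multiply by $G_k$ and sum over $k$. The middle term on the right is odd in $k$ and
drops out. So the left side of \eqref{expansion} is exactly
\begin{equation}\label{exact}
\sum_{k\in\Z}\e\,g_\e(\e k)\,R_k
\int_0^1g_\e\Big(m_h\e k+\theta\frac{R_k}{\sqrt\tau}\Big)\,d\theta .
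\end{equation}
Since $hk=\sqrt\tau\,\e k$, we have $|R_k|\le C(h+\tau)(1+|\e k|^2)$. Fix $M\ge1$.
By Lemma \ref{L1}, the terms with $|\e k|>M$ contribute at most
$C(h+\tau)e^{-M/2}$ to each of the sums in \eqref{expansion} and \eqref{exact}.
For $|\e k|\le M$ we have $R_k/\sqrt\tau=O(\e+\sqrt\tau)\to0$. As $g_\e\to g$
uniformly, the remaining parts of the two sums differ by $o(h+\tau)$. Since $M$
is arbitrary, \eqref{expansion} follows.
\end{proof}

In the sub-critical case we need only the parabolas
\[
P_h=\Big\{x_2\le-b\tau+m_hx_1+\frac c2x_1^2\Big\},\qquad b,c\in\R\ \text{fixed}.
\]
For these, $R_k=\tau\big(\frac c2(\e k)^2-b\big)+O(h)$ uniformly in $k$. If
$h/\tau\to0$, dividing \eqref{expansion} by $\tau$ leaves a Riemann sum, and so
\begin{equation}\label{parabola}
\frac{\G(P_h)-\frac12}{\sqrt\tau}\longrightarrow
\int_\R g(y)g(my)\Big(\frac c2y^2-b\Big)dy
=\frac1{\sqrt{4\pi(1+m^2)}}\Big(\frac c{1+m^2}-b\Big).
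\end{equation}

\section{Proof of Theorem \ref{T1} -- Sub-Critical Case}

Since $-u^h$ also solves \eqref{scheme}, it suffices to treat $\bar u$. This
function is upper semicontinuous with values $\pm1$, so $K=\{\bar u=1\}$ is
closed. Suppose that $\phi_t>F(D\phi,D^2\phi)$ at a local maximum point of
$\bar u-\phi$. Translate space-time, together with the grid, so that this point
is the origin. The scheme then starts at a time $-t_0<0$. Normalizing
$\phi(0)=0$, we have $\phi\ge\bar u-\bar u(0)$ near $0$.

If $\bar u(0)=-1$, then $\phi$ has a local minimum at $0$, which gives
$\phi_t=0\le F(D\phi,D^2\phi)$ there. Hence $0\in K$, and $\phi\ge0$ on $K$ near
$0$.

\medskip\noindent
\textbf{Step I. A barrier with non-vanishing gradient.}
Put $v=D\phi(0)$, $a=\phi_t(0)-\eta$ and $A=D^2\phi(0)+\eta I$, with $\eta>0$ so
small that $a>F(v,A)$ and $a\neq0$. Let
\[
Q(x,t)=at+v\cdot x+\tfrac12Ax\cdot x,\qquad Z=\{|x|\le r,\ -r\le t\le0\}.
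\]
For sufficiently small $r\in(0,t_0)$ the following hold.
\begin{itemize}
\item[(a)] \emph{$Q>0$ on $(K\cap Z)\setminus\{0\}$.}
Indeed, $Q-\phi=\eta|t|+\frac\eta2|x|^2+o(|t|+|x|^2)$ for $t\le0$.

\item[(b)] \emph{$DQ\ne0$ and $a>F(DQ,A)$ at every zero of $Q$ with $|x|\le2r$
and $t<0$.}
If $v\ne0$, this holds by continuity. If $v=0$, then $F(DQ,A)\le F(0,A)<a$, and
$DQ=Ax=0$ would give $Q=at\neq0$.

\item[(c)] \emph{There are points $\zeta\in\{t<0\}$ arbitrarily close to $0$ with
$Q(\zeta)<0$.}
Otherwise $Q\ge0$ near $0$ in $\{t\le0\}$. This forces $v=0$, $A\ge0$ and
$a\le0$, contradicting $a>F(v,A)$.
\end{itemize}
Let $\psi=Q(\cdot+\zeta)$ with $\zeta$ as in (c), so that $\psi(0)<0$. If $\zeta$
is small enough, then (a) and compactness give
\begin{equation}\label{bdry}
\psi>0\quad\text{on } K\cap Z\cap\{|x|=r\text{ or }t=-r\},
\end{equation}
and (b) gives
\begin{equation}\label{strict}
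D\psi\ne0\quad\text{and}\quad\psi_t>F(D\psi,D^2\psi)
\qquad\text{on } Z\cap\{\psi=0\}.
\end{equation}

\medskip\noindent
\textbf{Step II. The first crossing.}
Since $0\in K$, along a sequence $h\to0$ there are grid points tending to $0$ at
which $u^h=1$. They eventually lie in $\{|x|\le r,\ t\ge-r,\ \psi\le0\}$. Let
$(x^h,t^h)$ be an \emph{earliest} grid point of this set at which $u^h=1$. Then
$\limsup t^h\le0$, so a subsequence converges to some $z^*=(x^*,t^*)\in K\cap Z$
with $\psi(z^*)\le0$. By \eqref{bdry}, $|x^*|<r$ and $t^*>-r$. In particular
$t^h-\tau\ge-r$ for small $h$.

Let $E_h=\{x:u^h(x,t^h-\tau)=1\}$. The choice of $(x^h,t^h)$ and the rule
\eqref{scheme} give
\begin{equation}\label{cross}
\psi(x^h,t^h)\le0,\qquad
\psi(\cdot,t^h-\tau)>0\ \text{ on }E_h\cap U,\qquad
\G(E_h-x^h)\ge\frac12,
\end{equation}
where $U=\{|x|<r\}$ is a fixed neighborhood of $x^*$. If $\psi(z^*)<0$, then
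$E_h$ would miss a disc of fixed radius about $x^h$, and \eqref{tail} would
contradict the last inequality. So $\psi(z^*)=0$, and \eqref{strict} applies at
$z^*$.

\medskip\noindent
\textbf{Step III. Comparison with a parabola.}
Both $\G$ and $F$ are invariant under exchanging and reflecting the coordinates,
so we may assume $\psi_{x_2}(z^*)<0$. By the implicit function theorem,
$\{\psi>0\}=\{x_2<f(x_1,t)\}$ near $z^*$, with $f$ smooth. Let
$m=f_{x_1}(x_1^*,t^*)$. Differentiating $\psi(x_1,f(x_1,t),t)=0$, we find at
$z^*$
\[
\psi_t=|\psi_{x_2}|\,f_t,\qquad
F(D\psi,D^2\psi)=|\psi_{x_2}|\,\frac{f_{x_1x_1}}{1+m^2}.
\]
By \eqref{strict} we can therefore choose $b<f_t(x_1^*,t^*)$ and
$c>f_{x_1x_1}(x_1^*,t^*)$ with $b>c/(1+m^2)$.

Put $m_h=f_{x_1}(x_1^h,t^h-\tau)$, so that $m_h\to m$. The first part of
\eqref{cross} says that $f(x^h_1,t^h)\le x_2^h$. Hence Taylor's formula gives,
for small $h$ and all $\xi$ in a fixed neighborhood of $0$,
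\[
f(x_1^h+\xi,t^h-\tau)\le f(x_1^h,t^h-\tau)+m_h\xi+\frac c2\xi^2
\le x_2^h-b\tau+m_h\xi+\frac c2\xi^2 .
\]
By the second part of \eqref{cross}, it follows that
$E_h-x^h\subset P_h\cup\{|x|\ge\rho\}$ for a fixed $\rho>0$. Now the third part,
\eqref{tail} and \eqref{parabola} yield
\[
0\le\frac{\G(E_h-x^h)-\frac12}{\sqrt\tau}
\le\frac{\G(P_h)-\frac12}{\sqrt\tau}+o(1)
\longrightarrow\frac1{\sqrt{4\pi(1+m^2)}}\Big(\frac c{1+m^2}-b\Big)<0 .
\]
This contradiction proves Theorem \ref{T1}. \qed

\begin{rem}
To pass from Theorem \ref{T1} to the convergence of fronts by the comparison
principle, as in \cite{BG,MY}, one also needs the initial data to be attained.
This point was raised in \cite{LL}, whose verification covers $\gamma\ge3/2$. The
argument above gives it whenever $h/\tau\to0$. In the original coordinates,
suppose that $u^h(\cdot,0)=-1$ on $\{|x-x_0|\le r\}$ for all small $h$, but
$\bar u(x_0,0)=1$. Take $\psi=|x-x_0|^2-r^2+3t$. Along a sequence $h\to0$, an
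earliest grid point of $\{\psi\le0\}$ at which $u^h=1$ satisfies
$\tau\le t^h\to0$ and \eqref{cross} with $U=\R^2$. At the zeros of
$\psi(\cdot,0)$ we have $D\psi\neq0$ and $\psi_t=3>2=F(D\psi,D^2\psi)$, so we
reach the same contradiction. Thus $\bar u(x_0,0)=-1$. The statement for
$\underline u$ is symmetric.
\end{rem}

\section{Motion in the critical case}

\subsection{Proof of Theorem \ref{T2}.}

Here $\e=\sqrt{h/\mu}$ and $\sqrt\tau=\mu\e$. By \eqref{tail} we may assume that
$\Omega$ is the entire subgraph of a function $f\in C^2(\R)$ with $f''$ bounded.
Proposition \ref{P1}, with $f_h(x)=f(x+sh)-jh$ and $m_h=m$, gives
\begin{equation}\label{crit}
\frac{w^{s,j}-\frac12}{\e}=\sum_{k\in\Z}\e\,g(\e k)g(m\e k)\frac{R_k}h+o(1).
\end{equation}
Write $f_h(hk)/h=(pk+n)/q-\beta_k$. By Taylor's formula,
$\beta_k=\beta(\e k)+o(1)$ uniformly for bounded $\e k$, where
$\beta(y)=\frac12\mu\kappa(1+m^2)^{3/2}y^2$. If $i\in\{0,\dots,q-1\}$ is the
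residue of $pk+n$ modulo $q$, then
\[
\frac{R_k}h=\fl{\frac iq-\beta_k}+\frac{n-i}q+\frac12 .
\]

For $y\in\R$ consider the block of $q$ consecutive integers $k$ starting at
$q\fl{y/(q\e)}$. Let $H_h(y)$ be the mean of $g(\e k)g(m\e k)R_k/h$ over this
block. The sum in \eqref{crit} equals $\int_\R H_h$, and
$|H_h(y)|\le Ce^{-|y|}$.

Fix $y$ with $q\beta(y)\notin\Z$; this excludes only countably many $y$. For
small $h$, replacing $\beta_k$ by $\beta(y)$ changes none of the integer parts in
the block. Since $p$ and $q$ are coprime, $i$ takes each value once in the block.
By Hermite's identity $\sum_{i=0}^{q-1}\fl{x+i/q}=\fl{qx}$, the sum of $R_k/h$
over the block is therefore
\[
\fl{-q\beta(y)}+n+\frac12=n-\frac12-\fl{q\beta(y)} .
\]
By dominated convergence, \eqref{crit} tends to
\[
\frac1q\int_\R g(y)g(my)\Big(n-\frac12-\fl{q\beta(y)}\Big)dy
=\frac{n-\frac12-\Lambda(L\mu\kappa)}{L\sqrt{4\pi}} .
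\]
In the last step we substituted $x=Ly/q$, for which $g(y)g(my)=g(x)/\sqrt{4\pi}$
and $q\beta(y)=L\mu\kappa x^2/2$. \qed

\subsection{Proof of Corollary \ref{C1}.}

Let $\lambda=L\mu\kappa$. Theorem \ref{T2}, applied to rows $n_0$ and $n_0+1$,
gives $n_0-\frac12\le\Lambda(\lambda)\le n_0+\frac12$. Since
$\int_\R x^2g(x)\,dx=2$, the first formula for $\Lambda$ in \eqref{Lambda} shows
that $\max(0,\lambda-1)\le\Lambda(\lambda)\le\lambda$. Hence
$|n_0-\lambda|\le\frac32$, and $n_0=0$ if $\lambda<\frac12$. \qed

\begin{rem}\label{tie}
When $\Phi_n=0$, the sign of $w^{s,j}-\frac12$ need not stabilize as $h\to0$.
Take $p=0$, $q=1$ and $n\ge1$. As $\Lambda$ increases continuously and strictly
from $0$ to $\infty$, there is $\kappa$ with $\Lambda(\mu\kappa)=n-\frac12$. Let
$\kappa_i>0$ tend to $\kappa$, alternately from above and from below, and put
$r_1=1$.

Given $r_i$, Theorem \ref{T2} and \eqref{tail} provide $h_i<r_i$ with the
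following property. For $h=h_i$, the number $w^{0,-n}-\frac12$ has the sign of
$\kappa-\kappa_i$ for every set that has the same lattice points in
$\{|x|<r_i\}$ as $\{x_2\le-\kappa_ix_1^2/2\}$. Put $r_{i+1}=h_i/2$ and continue.

Now let $f(x)=-\chi(|x|)x^2/2$, where $\chi=\kappa_i$ on $[h_i,r_i]$ and
consecutive values are joined on $[h_i/2,h_i]$ by rescaled copies of one smooth
cut-off function. Then $x\chi'(x)$ and $x^2\chi''(x)$ tend to $0$ as $x\to0$. So
$f$ is even and $C^2$, with $f''(0)=-\kappa$, while $w^{0,-n}-\frac12$ alternates
in sign along $h_i$.
\end{rem}

\end{document}
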